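\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\LA}{\Lambda^{(A)}_{\widetilde{f},\widetilde{G}}}
\newcommand{\LB}{\Lambda^{(B)}_{f,G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Ranks of lattices for Landau--Ginzburg orbifolds]{Ranks of lattices for dual Landau--Ginzburg orbifolds}
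\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebeling and Takahashi attached an algebraic and a transcendental lattice to a dual pair of Landau--Ginzburg orbifolds in three variables and proved that their ranks agree. We give a short proof of this theorem. Both ranks are read off from coverings of tori defined by monomials, and the two counts give the same closed formula. The argument needs no Hodge theory, no classification of invertible polynomials and no earlier mirror theorem. We also recover the signature of the transcendental lattice.
\end{abstract}
\maketitle

\section*{Introduction}
Let $f(x_1,x_2,x_3)$ be a weighted homogeneous polynomial with an isolated singularity. The surface $f^{-1}(1)$ is homotopy equivalent to a bouquet of $2$-spheres \cite{Mi}, and its second homology group with the intersection form is the Milnor lattice. A lattice of a different nature comes from the graded matrix factorizations of $f$ and their Euler form. For an invertible polynomial, homological mirror symmetry predicts that the two constructions are exchanged by the transposition $f\mapsto\tf$ of P.~Berglund and T.~H\"ubsch \cite{BHu}.

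The transposition was extended by Berglund and M.~Henningson \cite{BHe} to a duality $(f,G)\mapsto(\tf,\tG)$, where $G$ is a subgroup of the group $G_f$ of diagonal symmetries. Suppose that $G$ contains the group $G_0$ generated by the exponential grading operator. W.~Ebeling and A.~Takahashi \cite{ET3} defined a lattice $\LB$ by equivariant matrix factorizations of $f$ and a lattice $\LA$ by a crepant resolution of $\CC^3/\tG$. Their main result is the following.

\begin{theorem}[{\cite[Theorem~13]{ET3}}] \label{thm:main}
For every invertible polynomial $f$ in three variables and every group $G$ with $G_0\subset G\subset G_f$,
\[
\rank\LB=\rank\LA .
\]
\end{theorem}

The proof in \cite{ET3}, which is the only one known to us, first expresses the rank of $\LA$ by orbifold Hodge numbers, using T.~Yasuda's motivic McKay correspondence. The result is evaluated by averaging characters and is rewritten in terms of Gabrielov numbers by a check through the five types of invertible polynomials. The mirror theorem of \cite{ET1} turns the Gabrielov numbers into Dolgachev numbers, and a semi-orthogonal decomposition of D.~Orlov \cite{Or} then leads to $\LB$.

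Here we keep Orlov's theorem and replace the other steps by two direct counts. The rank of $\LA$ is determined by the Euler number of the surface $\tf^{-1}(1)/\tG$ and its points on the axes. The rank of $\LB$ is determined by the points of the orbifold curve $f=0$ at which a coordinate vanishes. Both counts come down to the fact that $r$ independent monomials in $r$ variables define a covering of tori whose degree is a determinant, and both give the number (\ref{eq:rho}). Apart from Orlov's theorem and Milnor's bouquet theorem, we quote only standard facts on toric resolutions and orbifold curves. In the last section, which is not needed for Theorem~\ref{thm:main}, we deduce the signature formula of \cite[Proposition~9]{ET3} from a theorem of J.~H.~M.~Steenbrink.

Several ideas are borrowed. Ebeling and S.~M.~Gusein-Zade \cite{EG} compared the orbifold Euler characteristics of dual Milnor fibres by cutting them along coordinate tori and matching complementary strata, and our counts follow their method. The description of the orbifold curve as a branched covering of a line appears in \cite{ET1}. The homology of the resolved quotient of a Milnor fibre was studied for cusp singularities in \cite{ET2}. What we need of these ideas is proved below.

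\section{Dual Landau--Ginzburg orbifolds}
We begin by fixing the notation and defining the number which will turn out to be the common rank.

Let $E=(E_{ik})$ be a $3\times3$ matrix of non-negative integers with $d:=|\det E|\neq0$, let $c_1,c_2,c_3\in\CC^\ast$, and put
\begin{align*}
f&=M_1+M_2+M_3, & M_i&:=c_i\prod_{k}x_k^{E_{ik}},\\
\tf&=\tM_1+\tM_2+\tM_3, & \tM_k&:=c_k\prod_{i}y_i^{E_{ik}}.
\end{align*}
As in \cite{ET1}, we call $f$ {\em invertible} if $f$ and its transpose $\tf$ are weighted homogeneous with positive weights and have isolated singularities at the origin. This is assumed from now on. Then $f$ is irreducible, since two components of $f^{-1}(0)$ would meet along a curve of singular points. We normalize the weights $w=(w_1,w_2,w_3)$ of $f$ so that $f$ has degree $1$. We write ${\bf e}[t]:=e^{2\pi\sqrt{-1}t}$ and apply this to vectors componentwise.

Recall that $r$ monomials in $r$ variables with a non-singular exponent matrix $A$ define an unramified covering $(\CC^\ast)^r\to(\CC^\ast)^r$ of degree $|\det A|$. In particular,
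\[
M:(\CC^\ast)^3\longrightarrow(\CC^\ast)^3,\qquad x\longmapsto u=(M_1(x),M_2(x),M_3(x)),
\]
is a Galois covering of degree $d$. Its group is the group $G_f$ of diagonal symmetries of $f$. Let $e_i$ be the $i$-th unit vector. The loop $u\,{\bf e}[te_i]$, $0\le t\le1$, lifts to the path $x\,{\bf e}[tE^{-1}e_i]$. Hence the monodromy of $M$ around $u_i=0$ is
\[
\sigma_i:={\bf e}[E^{-1}e_i].
\]
These three elements generate $G_f$. Their product is the exponential grading operator ${\bf e}[w]$, which generates $G_0$.

Fix a group $G$ with $G_0\subset G\subset G_f$. An element $\lambda$ of the {\em dual group} $\tG:={\rm Hom}(G_f/G,\CC^\ast)$ acts on $\CC^3$ by $y_i\mapsto\lambda(\sigma_i)y_i$. This action is faithful and preserves $\tf$, and $\tG\subset{\rm SL}(3;\CC)$ because $\sigma_1\sigma_2\sigma_3\in G$. Let $K_i\subset\tG$ be the subgroup which fixes $y_i$, and let $n_i$ be its order. Since $K_i$ is the character group of $G_f/G\langle\sigma_i\rangle$, we have
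\begin{equation} \label{eq:n}
d=|G|\,|\tG|,\qquad n_i=[G_f:G\langle\sigma_i\rangle].
\end{equation}

Let $V:=\tf^{-1}(1)$. The restriction of $\tf$ to the $y_i$-axis is either zero or a single monomial, so $V$ meets this axis transversally in a finite set, possibly empty.

\begin{definition}
Let $s_i$ be the number of $\tG$-orbits in the intersection of $V$ with the $y_i$-axis. Let $J$ be the set of indices $k$ such that one of the monomials of $f$ is a pure power of $x_k$. We set
\begin{equation} \label{eq:rho}
\rho(f,G):=2+\sum_{i=1}^3n_i(s_i-1)+|G|\Bigl(1-\sum_{k\in J}w_k\Bigr).
\end{equation}
\end{definition}

\section{Transcendental lattice}
Let $h:Y=\tG\text{-}{\rm Hilb}(\CC^3)\to\CC^3/\tG$ be the Hilbert--Chow morphism, and put $W:=V/\tG$ and $Z:=h^{-1}(W)$.

\begin{definition}[\cite{ET3}]
The lattice $\LA$ is the image of $H_3(Y,Z;\ZZ)\to H_2(Z;\ZZ)$ modulo torsion, with the form induced by the intersection form of $Z$.
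\end{definition}

By the exact sequence of the pair $(Y,Z)$,
\begin{equation} \label{eq:ker}
\LA\otimes\QQ={\rm Ker}\bigl(H_2(Z;\QQ)\to H_2(Y;\QQ)\bigr).
\end{equation}

The map $h$ is a toric crepant resolution \cite{Na}. We use two standard consequences of this.
\begin{itemize}
\item[(T1)] The classes of the exceptional prime divisors span $H^2(Y;\QQ)$. Indeed, all maximal cones of the fan have dimension three, so $H^2(Y;\ZZ)={\rm Pic}\,Y$ is generated by the toric divisors \cite[Sect.~3.4]{Fu}. The three non-exceptional ones are eliminated over $\QQ$ by the divisors of the functions $y_i^{|\tG|}$.
\item[(T2)] Over the open set $y_i\neq0$, which corresponds to a two-dimensional cone, $h$ is the product of $\CC^\ast$ with the minimal resolution of the $A_{n_i-1}$-singularity $\CC^2/K_i$. Thus $n_i-1$ exceptional prime divisors dominate the image of the $y_i$-axis. The exceptional divisors which dominate no axis lie over the origin.
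\end{itemize}

\begin{proposition} \label{prop:split}
The space $\LA\otimes\QQ$ is the orthogonal sum of a copy of $H_2(W;\QQ)$ and a negative definite space of dimension $\sum_i(n_i-1)(s_i-1)$.
\end{proposition}

\begin{proof}
We first note that $n_i>1$ implies $s_i>0$. A non-trivial element of $K_i$ multiplies the other two coordinates by $\zeta$ and $\zeta^{-1}$ with $\zeta\neq1$, so $\tf$ contains no monomial $y_i^ay_j$ with $j\neq i$. If it contained no power of $y_i$ either, the whole $y_i$-axis would be critical.

Being a diagonal subgroup of ${\rm SL}(3;\CC)$, the group $\tG$ acts freely outside the axes. Since $V$ is transversal to the axes, (T2) shows that $Z\to W$ is a resolution whose exceptional set consists of disjoint chains of $(-2)$-curves, namely $s_i$ chains of length $n_i-1$ for each $i$. These curves span a negative definite subspace $R\subset H_2(Z;\QQ)$ of dimension $\sum_i(n_i-1)s_i$. The surface $W$ arises by collapsing each chain to a point, and the chains are simply connected. Hence
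\[
H_2(Z;\QQ)=R^\perp\oplus R,\qquad R^\perp\cong H_2(Z;\QQ)/R\cong H_2(W;\QQ).
\]

By (\ref{eq:ker}) and (T1), a class belongs to $\LA\otimes\QQ$ if and only if it is orthogonal to $[D\cap Z]$ for every exceptional prime divisor $D$. A divisor over the origin misses $Z$. A divisor over the $y_i$-axis cuts out one curve from each of the $s_i>0$ corresponding chains, and different divisors cut out different curves. So the classes $[D\cap Z]$ span a subspace $R_0\subset R$ of dimension $\sum_i(n_i-1)$, and
\[
\LA\otimes\QQ=R_0^\perp=R^\perp\oplus(R\cap R_0^\perp). \qedhere
\]
\end{proof}

\begin{proposition} \label{prop:A}
We have $\rank\LA=\rho(f,G)$.
\end{proposition}

\begin{proof}
Since $V$ is homotopy equivalent to a bouquet of $2$-spheres and $H_\ast(W;\QQ)\cong H_\ast(V;\QQ)^{\tG}$, we have $\dim H_2(W;\QQ)=e(W)-1$, where $e$ is the Euler number. We compute $e(W)$ by sorting the points according to their vanishing coordinates. Outside the axes, passing from $V$ to $W$ divides Euler numbers by $|\tG|=d/|G|$.

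{\em No coordinate vanishes.} By $(\tM_1,\tM_2,\tM_3)$, this part of $V$ is a $d$-fold covering of $\{u_1+u_2+u_3=1\}\subset(\CC^\ast)^3$. The latter is an affine plane minus three general lines and has Euler number $1$. The contribution to $e(W)$ is $|G|$.

{\em Only $y_i$ vanishes.} At most two monomials of $\tf$ are free of $y_i$. If there are fewer than two, the stratum is a finite disjoint union of copies of $\CC^\ast$, possibly empty, and contributes $0$. There are two exactly when the $i$-th row of $E$ has a single non-zero entry $E_{ik}$, that is, when $M_i$ is a pure power of $x_k$. This happens once for each $k\in J$. Then $E_{ik}=1/w_k$, so the complementary minor has absolute value $dw_k$. The stratum is therefore a covering of degree $dw_k$ of $\{u_1+u_2=1\}\subset(\CC^\ast)^2$, which has Euler number $-1$. The contribution is $-|G|w_k$.

{\em Two coordinates vanish.} There are $s_1+s_2+s_3$ such points in $W$.

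Proposition~\ref{prop:split} now gives
\[
\rank\LA=|G|\Bigl(1-\sum_{k\in J}w_k\Bigr)+\sum_{i=1}^3s_i-1+\sum_{i=1}^3(n_i-1)(s_i-1)=\rho(f,G). \qedhere
\]
\end{proof}

\section{Algebraic lattice}
Let $\hG:=G\cdot\{{\bf e}[tw]\mid t\in\CC\}\subset(\CC^\ast)^3$, and let $L$ be its character group. The variables $x_k$ and the polynomial $f$ transform by characters $\vec{x}_k,\vec{f}\in L$. The character $\vec{f}:\hG\to\CC^\ast$ is surjective, and its kernel is $G$ because $G_0\subset G$. Let ${\rm HMF}^L(f)$ be the homotopy category of $L$-graded matrix factorizations of $f$. For the triangulated categories $\mathcal{T}$ below, $N(\mathcal{T})$ denotes the quotient of $K_0(\mathcal{T})$ by the radical of the Euler form $\chi$. The left and right radicals agree by Serre duality.

\begin{definition}[\cite{ET3}]
The lattice $\LB$ is the group $N({\rm HMF}^L(f))$ with the form $-(\chi+\chi^T)$.
\end{definition}

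The group $L$ has rank one. Let $\tau$ be the order of its torsion subgroup and let $\deg:L\to\ZZ$ be the surjection with $\deg\vec{f}>0$. The kernel of a character $l$ of positive degree has order $|L/\ZZ l|=\tau\deg l$. Since $\deg\vec{x}_k=w_k\deg\vec{f}$, we obtain
\begin{equation} \label{eq:deg}
\tau\deg\vec{f}=|G|,\qquad \tau\deg\vec{x}_k=|{\rm Ker}\,\vec{x}_k|=|G|w_k.
\end{equation}

Consider the orbifold curve $\mathcal{C}:=[(f^{-1}(0)\setminus\{0\})/\hG]$. Its coarse space $C$ is a connected smooth projective curve. Let $\alpha_p$ be the order of the isotropy group at $p\in C$. It equals $1$ outside the finite set
\[
S:=\{x_1x_2x_3=0\}\subset C.
\]
We quote two general results on semi-orthogonal decompositions.
\begin{itemize}
\item[(D1)] (Orlov \cite{Or}; see \cite[Theorem~3.5]{BFK} for gradings with torsion.) Put $a:=\deg(\vec{f}-\vec{x}_1-\vec{x}_2-\vec{x}_3)$. If $a\ge0$, then ${\rm HMF}^L(f)$ has a semi-orthogonal decomposition into $D^b{\rm coh}\,\mathcal{C}$ and $\tau a$ exceptional objects. If $a\le0$, then $D^b{\rm coh}\,\mathcal{C}$ has one into ${\rm HMF}^L(f)$ and $-\tau a$ exceptional objects.
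\item[(D2)] (See \cite[Theorem~1.6]{IU}.) The orbifold $\mathcal{C}$ is a root stack over $C$, and $D^b{\rm coh}\,\mathcal{C}$ has a semi-orthogonal decomposition into $D^b{\rm coh}\,C$ and $\sum_p(\alpha_p-1)$ exceptional objects.
\end{itemize}
Adjoining an exceptional object raises the rank of $N$ by one, because the new Euler form is block triangular with the old form and $(1)$ on the diagonal. Moreover, $N(D^b{\rm coh}\,C)$ has rank $2$ by the Riemann--Roch theorem. With (\ref{eq:deg}) we get, for either sign of $a$,
\begin{equation} \label{eq:B}
\rank\LB=2-|S|+\sum_{p\in S}\alpha_p+|G|(1-w_1-w_2-w_3).
\end{equation}

\begin{proposition} \label{prop:S}
We have
\[
{\rm (i)}\quad|S|=\sum_{i=1}^3n_i,\qquad\qquad
{\rm (ii)}\quad\sum_{p\in S}\alpha_p=\sum_{i=1}^3n_is_i+|G|\sum_{k\notin J}w_k.
\]
\end{proposition}

\begin{proof}
(i) We have $M(gx)=\vec{f}(g)M(x)$ for $g\in\hG$. Hence $M$ induces a Galois covering
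\[
(\CC^\ast)^3/\hG\longrightarrow(\CC^\ast)^3/\CC^\ast\subset\PP^2
\]
with group $G_f/G$. The curve $C\setminus S$ is the preimage of the line $u_1+u_2+u_3=0$ punctured at the three points $u_i=0$. The monodromy around the $i$-th puncture is $\sigma_i$. So the points of $C$ above this puncture correspond to the orbits of $\sigma_i$ on $G_f/G$, and by (\ref{eq:n}) there are $n_i$ of them.

(ii) {\em Two coordinates vanish.} The punctured $x_k$-axis is a single $\hG$-orbit. It lies in $f^{-1}(0)$ exactly when $k\notin J$, and its isotropy group has order $|G|w_k$ by (\ref{eq:deg}). This gives the second sum.

{\em Only $x_k$ vanishes.} As $f$ is irreducible and $E$ is non-singular, either one or two monomials of $f$ are free of $x_k$. A single monomial has no zeros in a torus, so we may assume that there are two, say $M_j$ and $M_l$. Equivalently, the $k$-th column of $E$ is $me_i$ for some $m>0$, where $i$ is the third index. This says that $\tM_k=c_ky_i^m$. Thus these indices $k$ correspond bijectively to the indices $i$ with $s_i>0$, and it remains to show that the stratum contributes $n_is_i$.

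Here $\sigma_i={\bf e}[e_k/m]$. It has order $m$ and generates the group of all elements of $G_f$ which fix the two coordinates other than $x_k$. Put $s:=|G\cap\langle\sigma_i\rangle|$. Then (\ref{eq:n}) reads
\begin{equation} \label{eq:key}
n_i=\frac{ds}{m|G|}=\frac{|\tG|s}{m}.
\end{equation}
Using $\hG$ to normalize $M_j=1$, we identify our stratum with the set of $G$-orbits of solutions of $M_j=1$, $M_l=-1$ in $(\CC^\ast)^2$. The number of solutions is the absolute value $d/m$ of the minor complementary to $E_{ik}=m$. The isotropy group in $\hG$ of a solution preserves $M_j$, so it lies in $G$ and equals $G\cap\langle\sigma_i\rangle$. By the first equality in (\ref{eq:key}), the stratum consists of $n_i$ points, each with $\alpha_p=s$. On the other hand, the $m$ points of $V$ on the $y_i$-axis form $\tG$-orbits of length $|\tG|/n_i$, which is $m/s$ by the second equality. Therefore $s_i=s$.
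\end{proof}

We arrive at Theorem~\ref{thm:main} in the following explicit form.

\begin{theorem} \label{thm:rho}
Let $f(x_1,x_2,x_3)$ be invertible and $G_0\subset G\subset G_f$. Then
\[
\rank\LB=\rho(f,G)=\rank\LA .
\]
\end{theorem}

\begin{proof}
Substituting Proposition~\ref{prop:S} into (\ref{eq:B}) gives the first equality. The second is Proposition~\ref{prop:A}.
\end{proof}

\begin{remark}
Take $f=x_1^6x_2+x_2^3+x_3^2$ and $G=G_0$, so that $w=(\frac19,\frac13,\frac12)$, $|G|=18$ and $J=\{2,3\}$. Then $\tf=y_1^6+y_1y_2^3+y_3^2$, and $\tG$ is generated by $(-1,-1,1)$. We find $(n_i)=(1,1,2)$ and $(s_i)=(3,0,2)$, hence $\rho(f,G)=2+3+3=8$. The set $S$ has four points, with isotropy orders $2,2,2,3$. These are the Dolgachev numbers of $J_{3,0}$ in \cite[Table~1]{ET3}.
\end{remark}

\begin{remark}
The curve $C\setminus S$ is known in toric mirror symmetry as the mirror curve of $[\CC^3/\tG]$ at the orbifold point, see \cite{FLZ}. Proposition~\ref{prop:S}(i) is the familiar count of its punctures.
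\end{remark}

\section{Orbifoldized signature}
Proposition~\ref{prop:split} also determines the signature of $\LA$. For $g\in\tG$, let $\tf^g$ be the restriction of $\tf$ to the fixed space of $g$. Let $\Omega_g$ be the space of polynomial forms of top degree on this fixed space modulo multiples of $d\tf^g$, graded by the weights for which $\tf$ has degree $1$. The {\em exponents} belonging to $g$ are the numbers ${\rm age}(g)+l$, where $l$ runs through the degrees of a homogeneous basis of $\Omega_g^{\tG}$. Here ${\rm age}({\bf e}[b]):=b_1+b_2+b_3$ for $b\in[0,1)^3$. Let $I$ be the multi-set of exponents belonging to the elements with a non-zero fixed space.

Put $\eps(q):=(-1)^{\lfloor q\rfloor}$ for $q\notin\ZZ$ and $\eps(q):=0$ for $q\in\ZZ$. The series defining the {\em orbifoldized signature} in \cite[Sect.~3]{ET3} is the Fourier series of $\eps$ summed over the exponents. Elements fixing only the origin have integral exponents and do not contribute, so the definition amounts to
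\[
{\rm sign}(\tf,\tG)=\sum_{q\in I}\eps(q).
\]

We use Steenbrink's theorem \cite{St} in the following form. The monodromy and the Hodge decomposition split $H_2(V;\CC)$, orthogonally for the Hermitian intersection form, into the radical and definite summands indexed by rational numbers $q\notin\ZZ$. The summand with index $q$ has sign $\eps(q)$ and is dual to the part of $\Omega_{\rm id}$ of degree $q$. The radical is dual to the part of integral degree. These identifications are compatible with diagonal symmetries of $\tf$.

\begin{corollary}[{cf.\ \cite[Proposition~9]{ET3}}]
The numbers $\mu_+$, $\mu_0$, $\mu_-$ of positive, zero and negative eigenvalues of $\LA$ are the numbers of $q\in I$ with $\eps(q)=1$, $0$, $-1$ respectively. In particular, $\rank\LA=|I|$ and $\mu_+-\mu_-={\rm sign}(\tf,\tG)$.
\end{corollary}

\begin{proof}
The links of the singular points of $W$ are rational homology spheres, so every class in $H_2(W;\QQ)$ is represented by a cycle avoiding these points. The lift of such a cycle to $Z$ lies in $R^\perp$, and taking preimages in $V$ multiplies intersection numbers by $|\tG|$. Hence the first summand in Proposition~\ref{prop:split} is isometric to $H_2(V;\QQ)^{\tG}$ up to a positive factor. By Steenbrink's theorem it accounts for the exponents belonging to the identity.

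The other exponents in $I$ belong to the $n_i-1$ non-trivial elements $g$ of the groups $K_i$. Such an element has age $1$, and $\tf^g$ is a non-zero multiple of a power $y_i^m$. The group $\tG$ acts on $y_i$ through the group of $(m/s_i)$-th roots of unity. So exactly $s_i-1$ of the basis forms $y_i^{b-1}dy_i$, $0<b<m$, are invariant, and their exponents $1+b/m$ lie strictly between $1$ and $2$. This gives $\sum_i(n_i-1)(s_i-1)$ exponents with $\eps(q)=-1$, which is the dimension of the negative definite summand.
\end{proof}

\end{document}
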